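\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\diff}{\mathfrak{d}}
\DeclareMathOperator{\slo}{sl}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

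\title{Lower bounds for wild ramification in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a complete discrete valuation field of mixed characteristic whose residue field has a finite $p$-basis. We prove that the Abbes--Saito conductor of a finite Galois extension $N/M$ equals the absolute different of $N$, up to an error that does not depend on $N$. It follows that a base change, algebraic or not, can remove only a bounded amount of ramification. We also show that making the residue field perfect changes Swan conductors by at most a constant times the rank. Both statements fail in equal characteristic.

As an application, we prove a converse to a conjecture of Leal: for a Galois cover of a hyperbolic $p$-adic curve, the ramification of the \'etale cohomology bounds the ramification along the stable special fiber, up to a constant depending only on the base field.
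\end{abstract}

\section{Introduction}

Let $K$ be a complete discrete valuation field of characteristic zero whose residue field is perfect of characteristic $p>0$, and let $(X,U)$ be a proper, connected, strictly semi-stable pair over $\OO_K$ of relative dimension $d$. Let $D_1,\dots,D_n$ be the components of the special fiber, and let $M_i$ be the completion of the function field of $X$ along $D_i$. Fix a prime $\ell\neq p$ and a smooth $\overline{\Q}_\ell$-sheaf $\GG$ on $U$.

We normalize all valuations by $v(p)=1$, and we write $\slo$ for the largest slope of a Galois representation with respect to the logarithmic filtration of Abbes and Saito. In this notation, Leal \cite{Leal} proposed the following.

\begin{conjecture}\label{conj}
For every $j$, one has $\slo_K H^j_c(U_{\Kb},\GG)\le \max_i \slo_{M_i}\GG$.
\end{conjecture}

She stated the conjecture in every characteristic, and proved it for sheaves of rank one on curves in equal characteristic. Hu and Teyssier \cite{HT} and Hu \cite{Hu} treated all ranks and dimensions in a geometric setting of equal characteristic.

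This paper is about inequalities in the opposite direction. We ask how much of the ramification of $\GG$ along $D_i$ can disappear under a base change, under restriction to a point, or in cohomology. In characteristic $p$ there is no limit. The extension of $\mathbb{F}_p(x)((\pi))$ defined by $y^p-y=x\pi^{-p^n}$ has Swan conductor $p^n$, and this becomes $1$ once the $p$-power roots of $x$ are adjoined. We show that in mixed characteristic the loss is bounded, whatever the Galois group.

To a field $M$ such as $K$ or $M_i$ we attach a number $\tau(M)$, the order of the torsion in its module of absolute differentials. If the residue field is perfect, this is the valuation of the absolute different. Suppose that the residue field of $M$ has a $p$-basis with $d$ elements. Our central result, Theorem \ref{thm:main}, says that
\[
\tau(N)-\tau(M)-1\ \le\ \slo(N/M)\ \le\ \tau(N)+6d+26
\]
for every finite Galois extension $N/M$. From this theorem and its method we obtain:
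\begin{itemize}
\item[--] An arbitrary extension $M\subset M'$ lowers the largest slope of a representation by at most $\tau(M')+6d+27$ (Theorem \ref{thm:base}).
\item[--] If $M_\infty$ is obtained by adjoining the $p$-power roots of a lifted $p$-basis, then the Abbes--Saito Swan conductor of $V$ over $M$ exceeds the classical one over $M_\infty$ by at most $(2\tau(M_\infty)+24)\dim V$ (Theorem \ref{thm:swan}).
\item[--] At \emph{every} closed point $x$ of $U$ that specializes into a certain dense open subset of $D_i$, one has $\slo_{K(x)}\GG\ge\slo_{M_i}\GG-\tau(K(x))-6d-28$ (Theorem \ref{thm:points}).
\item[--] If $U$ is a hyperbolic curve, $D_i$ appears in its stable model, and $\GG$ is the direct image of the constant sheaf under a finite \'etale Galois cover, then
\[
\slo_{M_i}\GG\ \le\ \max_j\slo_K H^j_c(U_{\Kb},\GG)+\tau(K)+33
\]
(Theorem \ref{thm:curves}). So for all such covers the bound of Conjecture \ref{conj} cannot be improved by more than a constant.
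\end{itemize}
We do not prove Conjecture \ref{conj} itself, and we have not tried to optimize the constants.

The closest earlier results known to us restrict the Galois group. Miki \cite{Miki} showed that $\Z_p$-extensions of $M$ come from constant and unramified ones, and Hyodo \cite{Hyodo2} gave quantitative estimates for cyclic extensions. For $p$-adic Lie groups there is Sen's theorem \cite{Sen}, and Ohkubo's work \cite{Ohkubo} for imperfect residue fields. Leal \cite{Leal2} studied the Swan conductors of characters under transcendental extensions. For general groups, Borger \cite{Borger} defined conductors by a \emph{generic} perfection of the residue field, and Saito \cite{Saito} showed that a suitably generic extension preserves the Abbes--Saito filtration. Our point is that in mixed characteristic no genericity is needed if a bounded error is allowed. The proofs combine ideas of Ax, Fontaine, Seidenberg and Tate, which are credited where they appear.

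The paper is organized as follows. Section 2 collects facts on ramification groups and differentials. Section 3 bounds slopes in terms of differentials. Sections 4 and 5 estimate differentials, first for Galois extensions and then for extensions with many mildly ramified conjugates. Section 6 states and proves the main results.

\section{Preliminary notions}

By a \emph{local field} we mean a complete discrete valuation field $M$ of characteristic zero whose residue field $k$ has characteristic $p$ and satisfies $[k:k^p]=p^d<\infty$. We call $d$ its \emph{$p$-rank}. Extensions of local fields respect the valuation $v$, but need not be algebraic. We write $\Ob$ for the ring of integers of an algebraic closure $\Mb$, and $\diff_{N/M}$ for the different of a finite extension. We put $\rho=1/(p-1)\le1$.

\subsection{The Abbes--Saito filtration}

If $e$ is the absolute ramification index of $M$, we write $G_M^r$ for the logarithmic ramification group $G_{M,\log}^{er}$ of \cite{AS1}, and $G_M^{r+}$ for the closure of $\bigcup_{r'>r}G_M^{r'}$. We use the following standard properties \cite{AS1,AS2,KS}. The group $G_M^{0+}$ is the wild inertia group. For any extension $M\subset M'$ and $r>0$, the image of $G_{M'}^r$ lies in $G_M^r$. The two groups are equal if $M'/M$ is finite and tamely ramified. For perfect residue fields one recovers the classical upper numbering, rescaled by $e$.

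A representation will be a continuous finite-dimensional representation $V$ of $G_M$ over $\overline{\Q}_\ell$. Wild inertia acts on it through a finite group, so there is a slope decomposition $V=\bigoplus_r V^{(r)}$. We write $\slo_MV$ for the least $r\geq0$ such that $G_M^{r+}$ acts trivially, and we put
\[
\Sw_MV=\sum_r r\dim V^{(r)}=\int_0^\infty\bigl(\dim V-\dim V^{G_M^{u+}}\bigr)\,du .
\]
For a finite extension $N/M$, we define $\slo(N/M)$ in the same way from the action on $\Hom_M(N,\Mb)$.

\begin{lemma}\label{lem:criterion}
Let $N/M$ be finite and let $b\ge2$ be an integer. Assume that:
\begin{enumerate}
\item[(a)] distinct $\OO_M$-homomorphisms $\OO_N\to\Ob$ are distinct modulo $p^2$;
\item[(b)] for every finite $E/M$, every $\OO_M$-homomorphism $\OO_N\to\OO_E/p^b$ agrees modulo $p^2$ with an $\OO_M$-homomorphism $\OO_N\to\OO_E$.
\end{enumerate}
Then $\slo(N/M)\le b$.
\end{lemma}

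\begin{proof}
Write $\OO_N=\OO_M[Z_1,\dots,Z_r]/I$. Let $A$ be the affinoid subdomain of the unit polydisc defined by $v(f)\ge b$ for $f\in I$. By \cite[\S3]{AS1}, the set of geometric connected components of $A$ is the quotient of $\Hom_M(N,\Mb)$ by the non-logarithmic ramification group of index $eb$, and that group contains $G_M^b$. By (b), $A(\Mb)$ is covered by the closed polydiscs of radius $|p|^2$ around the zeros of $I$. By (a), these polydiscs are disjoint. So distinct zeros lie in distinct components.
\end{proof}

\begin{lemma}\label{lem:classical}
Assume that $M$ has perfect residue field.
\begin{enumerate}
\item[(i)] For $N/M$ finite, $v(\diff_{N/M})\le\slo(N/M)+1$.
\item[(ii)] For $u\geq 0$, an open subgroup of index $p^j$ in $G_M^{u+}$ contains $G_M^{(u+2j)+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we may assume that $N/M$ is Galois with group $G$. In the classical numbering, $e\,v(\diff_{N/M})=\int_{-1}^\infty(1-1/|G^u|)\,du$ by \cite[Ch.~IV]{Serre}, which gives the bound.

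For (ii), since $G_M^{u+}$ is a pro-$p$ group, induction reduces us to $j=1$. The subgroup is then cut out by a cyclic extension of degree $p$ of some finite Galois extension $F/M$ with $\slo(F/M)\le u$. Such a cyclic extension has slope at most $p/(p-1)\le2$ over $F$ \cite[Ch.~IV, \S2, Ex.~3]{Serre}. In our normalization, the Herbrand function $\psi_{F/M}$ has derivative $1$ beyond $u$. Hence $G_M^{(u+2)+}\subset G_F^{2+}$.
\end{proof}

We shall also need the following theorem of Ax, in which we have replaced the constant $p/(p-1)^2$ by $2$.

\begin{lemma}[\cite{Ax}]\label{lem:ax}
Let $F$ be a local field and $w\in\overline F$. If $v(gw-w)\ge m$ for all $g\in G_F$, then there is $w'\in F$ with $v(w-w')\ge m-2$.
\end{lemma}

\subsection{The absolute different}

For a ring $R$, let $\widehat\Omega_R$ be the $p$-adic completion of $\Omega^1_{R/\Z}$. We abbreviate $\Omega_M=\widehat\Omega_{\OO_M}$ and $\Omega_{N/M}=\Omega^1_{\OO_N/\OO_M}$.

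Let $x_1,\dots,x_d\in\OO_M^\times$ lift a $p$-basis of the residue field. They lie in a Cohen subring $C$, and
\[
\OO_M=Q_M/(\EE_M),\qquad Q_M=C[[Z]],
\]
where $\EE_M$ is the Eisenstein polynomial of a uniformizer $\pi$. The module $\widehat\Omega_{Q_M}$ is free on $\dd x_1,\dots,\dd x_d,\dd Z$, and $\Omega_M$ is the quotient of $\OO_M\otimes\widehat\Omega_{Q_M}$ by $\dd\EE_M$. Since $\EE_M'(\pi)\neq0$, the elements $\dlog x_i$ form a basis of $\Omega_M[1/p]$, and the torsion submodule $T_M\subset\Omega_M$ is cyclic.

\begin{definition}
The \emph{absolute different} $\tau(M)$ is the valuation of the annihilator of $T_M$. Equivalently, it is the least valuation of a coordinate of $\dd\EE_M$ in $\OO_M\otimes\widehat\Omega_{Q_M}$.
\end{definition}

\begin{lemma}\label{lem:tau}
Let $M\subset N$ be an extension of local fields.
\begin{enumerate}
\item[(i)] The inclusion lifts to a local homomorphism $Q_M\to Q_N$ that sends $\EE_M$ to a unit multiple of $\EE_N$.
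\item[(ii)] The map $\OO_N\otimes T_M\to T_N$ is injective. In particular $\tau(M)\le\tau(N)$.
\item[(iii)] If $N/M$ is finite, then $0\to\OO_N\otimes\Omega_M\to\Omega_N\to\Omega_{N/M}\to0$ is exact, $\diff_{N/M}$ kills $\Omega_{N/M}$, and $\tau(N)\le\tau(M)+v(\diff_{N/M})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cohen rings are formally smooth over $\Z_p$, so a lift exists. We may choose it to send the variable of $Q_M$ to a multiple of the variable $Z$ of $Q_N$. The image of $\EE_M$ is $u\EE_N$ for some $u\in Q_N$. Modulo $Z$, both this image and $\EE_N$ are unit multiples of $p$. So $u$ is a unit, which proves (i).

The induced map $J\colon\OO_N\otimes\widehat\Omega_{Q_M}\to\OO_N\otimes\widehat\Omega_{Q_N}$ sends $\dd\EE_M$ to $u\,\dd\EE_N$. An element of $\OO_N\otimes T_M$ is represented by $a\,\dd\EE_M$ with $a\in N$, and it vanishes in $\Omega_N$ only if $a\in\OO_N$. This proves (ii).

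If $N/M$ is finite, then $J$ is a map between free modules of the same rank, with torsion cokernel $\Omega_{N/M}$. So $J$ is injective, and the exact sequence follows. As $\OO_N$ is a complete intersection over $\OO_M$, the different is the Fitting ideal of $\Omega_{N/M}$ \cite[\S10]{Kunz}, and therefore kills it. Finally, $T_N/(\OO_N\otimes T_M)$ embeds in $\Omega_{N/M}$.
\end{proof}

Choose compatible roots $x_i^{1/p^k}$. We call the completion $M_\infty$ of $\bigcup_kM(x_1^{1/p^k},\dots,x_d^{1/p^k})$ a \emph{perfection} of $M$. It is a local field with perfect residue field, and $G_{M_\infty}$ is a closed subgroup of $G_M$. Its uniformizer $\pi$ still has Eisenstein polynomial $\EE_M$. So $\tau(M_\infty)=v(\EE_M'(\pi))$, which is the valuation of the annihilator of $\Omega_M/(\dd x_1,\dots,\dd x_d)$.

We say that $x_1,\dots,x_d$ are \emph{adapted} if $\Omega_M=T_M\oplus\bigoplus_i\OO_M\dlog x_i$. In this case $\tau(M_\infty)=\tau(M)$. Adapted lifts exist. Indeed, the condition says that the coefficient of $\dd Z$ has the least valuation among the coordinates of $\dd\EE_M$. If this fails, the minimum is attained at some $\dd x_i$, and it suffices to replace that $x_i$ by $x_i+\pi$.

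\begin{lemma}\label{lem:easy}
For every finite extension $N/M$, one has $\tau(N)\le\tau(M)+\slo(N/M)+1$.
\end{lemma}

\begin{proof}
Take the perfection defined by adapted lifts. By Lemmas \ref{lem:tau} and \ref{lem:classical}(i),
\[
\tau(N)\le\tau(NM_\infty)\le\tau(M_\infty)+\slo(NM_\infty/M_\infty)+1\le\tau(M)+\slo(N/M)+1.\qedhere
\]
\end{proof}

\subsection{Differentials of the algebraic closure}\label{sub:omega}

The following description goes back to Fontaine \cite{F82} and Hyodo \cite{Hyodo1}. Let $\Omega=\varinjlim\Omega_N$, where $N$ runs over the finite extensions of $M$ in $\Mb$. By Lemma \ref{lem:tau}, the modules $\Lambda_N=\Ob\otimes\Omega_N$ are submodules of $\Omega$, and
\[
\Lambda_N/\Lambda_M=\Ob\otimes\Omega_{N/M}.
\]
Fix compatible primitive roots of unity $\zeta_{p^k}$, and let $e_1,\dots,e_d$ be the standard basis of $\Mb^d$. Define $\Ob$-linear maps $\theta\colon\Mb\to\Omega$ and $\sigma\colon\Mb^d\to\Omega$ by
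\[
\theta(p^{-k})=\dlog\zeta_{p^k},\qquad\sigma(p^{-k}e_i)=\dlog x_i^{1/p^k}.
\]
The torsion submodule $T$ of $\Omega$ is an increasing union of cyclic modules. By Lemma \ref{lem:tau}(ii), the annihilator of $\dlog\zeta_{p^k}$ has valuation $\tau(\Q_p(\zeta_{p^k}))=k-\rho$. Hence $\theta$ has image $T$, and
\begin{equation}\label{eq:torsion}
\theta(w)\in\Lambda_N\iff v(w)\ge-\tau(N)-\rho .
\end{equation}
The composite of $\sigma$ with $\Omega\to\Omega[1/p]$ is bijective, so $\Omega=\sigma(\Mb^d)\oplus T$. Note that $\sigma(\Ob^d)\subset\Lambda_M$.

Let $\chi$ be the cyclotomic character, and define $c_i\colon G_M\to\Z_p$ by $g(x_i^{1/p^k})=\zeta_{p^k}^{c_i(g)}x_i^{1/p^k}$. For $g\in G_M$, $w\in\Mb$ and $f=(f_i)\in\Mb^d$, we have
\begin{equation}\label{eq:action}
g\theta(w)=\theta(\chi(g)gw),\qquad g\sigma(f)=\sigma(gf)+\theta\Bigl(\sum_ic_i(g)\,gf_i\Bigr).
\end{equation}

\section{A criterion for bounded ramification}

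In this section, $N/M$ is a finite extension of local fields that is a \emph{tower of Galois extensions}. This means that there are fields $M=N_0\subset\dots\subset N_r=N$ with each $N_i/N_{i-1}$ Galois. If $p^n$ kills $\Omega_{N/M}$, Newton's method bounds the slope by about $2n$. The next proposition removes the factor $2$ when $\tau(N)$ is close to $n$.

\begin{proposition}\label{prop:lift}
Let $0\le m\le n$ be integers. Assume that $p^n\Omega_{N/M}=0$ and $m\le\tau(N)$. Then
\[
\slo(N/M)\le2n-m+2.
\]
\end{proposition}

The use of divided powers follows Fontaine \cite[\S1]{F85}. His argument needs the relative differentials to be flat over a quotient of the base. We use instead the freeness of $\Omega_N/p^m$ over $\OO_N/p^m$, in the form of an ideal that is stable under all derivations.

\begin{proof}
We check the two conditions of Lemma \ref{lem:criterion} for $b=2n-m+2$.

(a) Suppose that two distinct embeddings are congruent modulo $p^2$, and take the first $N_i$ on which they differ. There they differ by a nontrivial element of $\mathrm{Gal}(N_i/N_{i-1})$. This is an automorphism of finite order of the lattice $\OO_{N_i}$ that is congruent to $1$ modulo $p^2$. Taking logarithms shows that it is trivial, a contradiction.

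(b) Put $Q=Q_N$ and $\EE=\EE_N$, and choose $Q_M\to Q$ as in Lemma \ref{lem:tau}(i). Let $x_0$ be the variable of $Q_M$, and regard $x_0,\dots,x_d$ as elements of $Q$. Then $\Omega_{N/M}$ is the quotient of the free module $\OO_N\otimes\widehat\Omega_Q$ of rank $d+1$ by $\dd x_0,\dots,\dd x_d$. As it is killed by $p^n$, there are derivations $\partial_0,\dots,\partial_d$ of $Q$ such that
\[
\partial_ix_k\equiv p^n\delta_{ik}\pmod{\EE}.
\]
Since $m\le\tau(N)$, the ideal $\mathfrak a=(\EE,p^m)$ is stable under each $\partial_i$. Since $m\le n$, it contains every $\partial_ix_k$. So it contains all iterated derivatives of the $x_k$.

Let $\alpha\colon Q_M\to\OO_M\to\OO_E$ be the structure map. By formal smoothness, a given $\OO_M$-homomorphism $\OO_N\to\OO_E/p^b$ lifts to a local homomorphism $\varphi\colon Q\to\OO_E$. Its restriction to $Q_M$ is congruent to $\alpha$ modulo $p^b$. We improve this congruence step by step.

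Suppose that $\varphi|_{Q_M}\equiv\alpha\pmod{p^a}$ for some integer $a\ge b$. Then $\varphi(\EE)\in p^a\OO_E$ by Lemma \ref{lem:tau}(i), and hence $\varphi(\mathfrak a)\subset p^m\OO_E$. Put
\[
\lambda_i=p^{-n}\bigl(\alpha(x_i)-\varphi(x_i)\bigr),\qquad\text{so that}\quad v(\lambda_i)\ge a-n\ge2,
\]
and define
\[
\varphi'(h)=\sum_{j\ge0}\frac1{j!}\sum_{i_1,\dots,i_j}\lambda_{i_1}\cdots\lambda_{i_j}\,\varphi(\partial_{i_1}\cdots\partial_{i_j}h)\qquad(h\in Q).
\]
We have $v(j!)\le j-1$ for $j\ge1$. So the series converges and $\varphi'\equiv\varphi\pmod{p^{a-n}}$. By the Leibniz rule for $\sum\lambda_i\partial_i$, the map $\varphi'$ is a ring homomorphism.

Take $h=x_k$. The terms with $j\le1$ add up to $\alpha(x_k)$ modulo $p^{a+2}$. A term with $j\ge2$ has valuation at least
\[
j(a-n)+m-(j-1)\ \ge\ 2(a-n)+m-1\ \ge\ a+1 .
\]
Thus $\varphi'(x_k)\equiv\alpha(x_k)\pmod{p^{a+1}}$ for all $k$. A local homomorphism from $Q_M$ to an artinian local ring is determined by its effect on the residue field and on $x_0,\dots,x_d$. Therefore $\varphi'|_{Q_M}\equiv\alpha\pmod{p^{a+1}}$.

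Iterating, we obtain in the limit a homomorphism $Q\to\OO_E$ that extends $\alpha$ and agrees with the original $\varphi$ modulo $p^2$. It kills $\EE_M$, hence $\EE$, and so it factors through $\OO_N$.
\end{proof}

\section{Differentials of Galois extensions}

In this section, $M$ is a local field of $p$-rank $d$, and the lifts $x_1,\dots,x_d$ are adapted. We show that, for a Galois extension, the torsion of $\Omega_N$ controls all of $\Omega_{N/M}$.

\begin{proposition}\label{prop:galois}
Let $N/M$ be a finite Galois extension, and let $n\ge\tau(N)+3d+11$ be an integer. Then $p^n\Omega_{N/M}=0$.
\end{proposition}

The proof comes after three lemmas. It proceeds as follows:
\begin{itemize}
\item[--] Using Ax's theorem, we reduce to differentials that are defined over $M$ modulo torsion.
\item[--] If such a differential were too far from $\Lambda_M$, then a Kummer character or the cyclotomic character would be close to a coboundary. We exclude this by taking traces, in the manner of Tate \cite{Tate}.
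\end{itemize}

A lattice in $\Mb^d$ is a free $\Ob$-submodule of rank $d$.

\begin{lemma}\label{lem:lattice}
If $\Lambda\subset\Mb^d$ is a $G_M$-stable lattice, then $p^{3d}\Lambda\subset\Ob\cdot(\Lambda\cap M^d)$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Put $\Lambda_0=\Ob\cdot(\Lambda\cap M^d)$ and $\Lambda'=\Lambda\cap\Mb^{d-1}$. Let $h_1,\dots,h_{d-1}$ be an $\OO_M$-basis of $\Lambda'\cap M^{d-1}$. By induction, $p^{3d-3}\Lambda'\subset\sum\Ob h_i$.

The last coordinates of the elements of $\Lambda$ form a principal fractional ideal. So there is $f\in\Lambda$ whose last coordinate $a$ lies in $M$ and such that $p\Lambda\subset\Ob f+\Lambda'$. Write
\[
p^{3d-3}f=p^{3d-3}ae_d+\sum_i\lambda_ih_i .
\]
For $g\in G_M$ we have $gf-f\in\Lambda'$, and hence $v(g\lambda_i-\lambda_i)\ge0$. By Lemma \ref{lem:ax}, $p^2\lambda_i\in M+\mu_i$ for some $\mu_i\in\Ob$. Then $p^{3d-1}f-\sum\mu_ih_i$ lies in $\Lambda\cap M^d$. So $p^{3d-1}f\in\Lambda_0$, and therefore $p^{3d}\Lambda\subset\Lambda_0$.
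\end{proof}

\begin{lemma}\label{lem:trace}
Let $F$ be a local field, and let $c\colon G_F\to\Z/p^k$ be a character whose kernel has fixed field $L$. Let $m\le k$ be a real number. Assume that some $w\in\overline F$ satisfies $v(gw-w-c(g))\ge m$ for all $g\in G_F$. Then
\[
m<k-v(\diff_{L/F})+3 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ax} applied to $L$, there is $w'\in L$ with $v(w-w')\ge m-2$. Write $[L:F]=p^j$, and choose $g$ with $c(g)=p^{k-j}$. The element $\varepsilon=gw'-w'-p^{k-j}$ of $L$ satisfies
\[
v(\varepsilon)\ge m-2,\qquad\Tr_{L/F}\varepsilon=-p^k .
\]
Thus $p^{-k-1}\varepsilon$ does not lie in the inverse different. This means that $v(\varepsilon)+v(\diff_{L/F})<k+1$.
\end{proof}

\begin{lemma}\label{lem:kummer}
Let $F=M(\zeta_{p^k},x_2^{1/p^k},\dots,x_d^{1/p^k})$ and $L=F(x_1^{1/p^k})$. Then $v(\diff_{L/F})\ge k-2$.
\end{lemma}

\begin{proof}
Since the $x_i$ are adapted, there is a derivation $\partial$ of $\OO_M$ with $\partial x_1=x_1$ and $\partial x_i=0$ for $i\ge2$. Its unique extension to $L$ preserves $R=\OO_M[\zeta_{p^k},x_2^{1/p^k},\dots,x_d^{1/p^k}]$.

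We claim that $p^2\partial$ preserves $\OO_F$. The argument is a $p$-adic version of Seidenberg's \cite{Seid}. The series $\exp(p^2t\partial)$ defines a ring homomorphism from $F=R[1/p]$ to the Tate algebra $F\langle t\rangle$, and it sends $R$ into the unit ball. The Gauss norm is multiplicative and $\OO_F$ is integral over $R$, so it also sends $\OO_F$ into the unit ball. The coefficient of $t$ gives the claim.

Let $a$ generate $\diff_{L/F}$. It kills $\Omega_{L/F}$. So in $\Omega^1_{\OO_L/\Z}$, the element $a\dlog x_1^{1/p^k}$ is an $\OO_L$-linear combination of differentials of elements of $\OO_F$. Applying $p^2\partial$ gives $ap^{2-k}\in\OO_L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:galois}]
Put $\tau=\tau(N)$ and $n'=n-3d\ge\tau+11$. As $N/M$ is Galois, $\Lambda_N$ is stable under $G_M$. So is its image in $\Omega/T=\Mb^d$, which is a lattice. By Lemma \ref{lem:lattice}, $p^{3d}\Lambda_N$ lies in the submodule generated by the elements of $\Lambda_N$ of the form
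\[
\eta=\sigma(f)+\theta(w),\qquad f\in M^d,\quad w\in\Mb,
\]
where $f=0$ is allowed. It suffices to show that $p^{n'}\eta\in\Lambda_M$ for each such $\eta$. Since $g\eta-\eta\in\Lambda_N$, formulas \eqref{eq:torsion} and \eqref{eq:action} give
\begin{equation}\label{eq:cocycle}
v\Bigl(\sum_ic_i(g)f_i+\chi(g)gw-w\Bigr)\ge-\tau-1\qquad(g\in G_M).
\end{equation}

We first show that $v(f_i)\ge-\tau-6$ for all $i$. By symmetry, take $i=1$, and assume $f_1\ne0$. Put $m=-v(f_1)-\tau-1$. Choose $k\ge m$ so large that $p^kw$ and all the $p^kf_i$ are integral, and let $F$ and $L$ be as in Lemma \ref{lem:kummer}. On $G_F$ we have $\chi\equiv1$ and $c_2\equiv\dots\equiv c_d\equiv0$ modulo $p^k$, while $c_1\bmod p^k$ is a character cutting out $L$. By \eqref{eq:cocycle}, the element $w_1=-w/f_1$ satisfies
\[
v(gw_1-w_1-c_1(g))\ge m\qquad(g\in G_F).
\]
Lemmas \ref{lem:trace} and \ref{lem:kummer} give $m<5$, as required.

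We next show that $v(w)\ge-\tau-\tau(M)-11$. Assume $w\ne0$, and now put $m=-v(w)-\tau-6$. We must show that $m\le\tau(M)+5$, so we may assume $m\ge2$. By \eqref{eq:cocycle} and the first step,
\[
v\bigl(\chi(g)\,gw/w-1\bigr)\ge m\qquad(g\in G_M).
\]
Let $F=M(\mu_{2p})$. Then $v(\diff_{F/M})\le1$, so $\tau(F)\le\tau(M)+1$. For $g\in G_F$ we have $\chi(g)\in1+2p\Z_p$, so $gw/w$ is a principal unit. With $q=[F(w):F]$, we can therefore define
\[
w'=\frac1q\log\frac{w^q}{\mathrm N_{F(w)/F}(w)}\in F(w).
\]
Then $gw'-w'=\log(gw/w)$, and hence $v(gw'-w'+\log\chi(g))\ge m$ on $G_F$. For an integer $k\ge m$, the character $-\log\chi\bmod p^k$ cuts out $L=F(\zeta_{p^k})$. By Lemma \ref{lem:tau},
\[
v(\diff_{L/F})\ge\tau(L)-\tau(F)\ge(k-1)-(\tau(M)+1).
\]
Lemma \ref{lem:trace} now gives $m<\tau(M)+5$.

It follows that $p^{n'}f\in\Ob^d$ and $v(p^{n'}w)\ge-\tau(M)$. By \eqref{eq:torsion}, we conclude that $p^{n'}\eta\in\Lambda_M$.
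\end{proof}

\section{Ramification over a perfection}

In this section, $x_1,\dots,x_d$ are arbitrary lifts of a $p$-basis, and $M_\infty$ is the corresponding perfection. For $u\ge0$, let $L_u\subset\Mb$ be the fixed field of $G_{M_\infty}^{u+}$. An extension of $M$ of large slope may lie in $L_0$, as $M(x_1^{1/p^n})$ does. We show that only a small proportion of its conjugates can do so.

\begin{proposition}\label{prop:fraction}
Let $N/M$ be a tower of Galois extensions. The proportion of the $M$-embeddings $N\to\Mb$ with image in $L_u$ is at most
\[
p^{-(\slo(N/M)-u-2\tau(M_\infty)-9)/2}.
\]
\end{proposition}

\begin{proof}
The proportion is the Haar measure of $A=\{g\in G_M:N\subset gL_u\}$. We may assume that it is nonzero, and we write it as $p^{-h}$ with $h\geq 0$ real.

Let $m=\lfloor u\rfloor$. The extension $\Q_p(\zeta_{p^{m+1}})/\Q_p$ has slope $m$, so every $gL_u$ contains $\zeta_{p^{m+1}}$. Adjoining this root to $N$ does not change $A$ and does not lower the slope. So we may assume that $\tau(N)\ge m$.

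Let $\eta=\sigma(f)+\theta(w)\in\Lambda_N$, with $f\in\Mb^d$, and let $g\in A$. By \eqref{eq:action},
\[
\eta-g\sigma(g^{-1}f)=\theta\Bigl(w-\sum_ic_i(g)f_i\Bigr).
\]
For large $k$, the left side lies in $\Lambda_{N'}$, where $N'=N\cdot gM(x_1^{1/p^k},\dots,x_d^{1/p^k})$. This field is contained in $gL_u$. So Lemmas \ref{lem:tau}(ii) and \ref{lem:easy}, applied over $M_\infty$, give $\tau(N')\le\tau(M_\infty)+u+1$. Put $b=\tau(M_\infty)+u+2$. By \eqref{eq:torsion},
\begin{equation}\label{eq:hyperplane}
v\Bigl(w-\sum_ic_i(g)f_i\Bigr)\ge-b\qquad(g\in A).
\end{equation}

The extension $M(x_1^{1/p^k},\dots,x_d^{1/p^k})/M$ has degree $p^{kd}$. Hence the map $(c_1,\dots,c_d)\colon G_M\to\Z_p^d$ carries Haar measure to Haar measure. Suppose $f_i\neq0$. Once the other coordinates are fixed, \eqref{eq:hyperplane} confines $c_i(g)$ to a set of measure at most $p^{b+v(f_i)}$. Therefore $v(f_i)\ge-b-h$ for every $i$. By \eqref{eq:hyperplane}, we also have $v(w)\ge-b-h$.

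Thus $p^n\eta\in\Lambda_M$ for $n=\lceil b+h\rceil$. As $\eta$ was arbitrary, $p^n\Omega_{N/M}=0$. Proposition \ref{prop:lift} gives
\[
\slo(N/M)\le2n-m+2\le u+2\tau(M_\infty)+2h+9 .\qedhere
\]
\end{proof}

\section{Main results}

We begin with the local statements. In them, $M$ is a local field of $p$-rank $d$.

\begin{theorem}\label{thm:main}
For every finite Galois extension $N/M$,
\[
\tau(N)-\tau(M)-1\ \le\ \slo(N/M)\ \le\ \tau(N)+6d+26 .
\]
\end{theorem}

\begin{proof}
The first inequality is Lemma \ref{lem:easy}. For the second, put $m=\lfloor\tau(N)\rfloor$ and $n=m+3d+12$. Proposition \ref{prop:galois} gives $p^n\Omega_{N/M}=0$. Proposition \ref{prop:lift} then gives $\slo(N/M)\le2n-m+2=m+6d+26$.
\end{proof}

\begin{remark}
The Galois hypothesis is necessary. If $M$ is absolutely unramified, then so is $N=M(x_1^{1/p^n})$, and $\tau(N)=0$. But the Galois closure of $N$ contains $\zeta_{p^n}$, so $\slo(N/M)\ge n-2$ by Lemma \ref{lem:easy}.
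\end{remark}

\begin{theorem}\label{thm:base}
For every extension of local fields $M\subset M'$ and every representation $V$ of $G_M$,
\[
\slo_{M'}V\ \le\ \slo_MV\ \le\ \slo_{M'}V+\tau(M')+6d+27 .
\]
\end{theorem}

\begin{proof}
The first inequality is functoriality. Let $N/M$ be the Galois extension cut out by the reduction of a stable lattice in $V$. The kernel of reduction is a pro-$\ell$ group. Hence $\slo_MV=\slo(N/M)$ and $\slo_{M'}V=\slo(NM'/M')$. By Lemmas \ref{lem:tau}(ii) and \ref{lem:easy},
\[
\tau(N)\le\tau(NM')\le\tau(M')+\slo_{M'}V+1 .
\]
Now apply Theorem \ref{thm:main}.
\end{proof}

For a perfection we can control all the slopes, with constants independent of $d$.

\begin{theorem}\label{thm:swan}
Let $M_\infty$ be a perfection of $M$, and let $V$ be a representation of $G_M$.
\begin{enumerate}
\item[(i)] Suppose that $V$ has the single slope $r$. Let $u,y\ge0$ satisfy $u=r-2\tau(M_\infty)-11-2y$. Then the part of $V|_{G_{M_\infty}}$ with slopes at most $u$ has dimension at most $(y+3)p^{-y}\dim V$.
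\item[(ii)] In general,
\[
0\ \le\ \Sw_MV-\Sw_{M_\infty}V\ \le\ (2\tau(M_\infty)+24)\dim V .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $H=G_{M_\infty}^{u+}$. We must bound $\dim V^H$, which depends only on the action of wild inertia. This action factors through a finite $p$-group. The homomorphism to that group extends to $G_{M_1}$ for some finite tamely ramified extension $M_1/M$. The field $M_1M_\infty$ is a perfection of $M_1$, and $\tau(M_1M_\infty)\le\tau(M_\infty)+1$.

Replace $M$ by $M_1$, keeping $u$ and $y$. We may then assume that $V$ is an irreducible representation of a finite $p$-group quotient of $G_M$, and that
\[
r-u-2\tau(M_\infty)-9\ge2y .
\]
Such a $V$ is induced from a character of an open subgroup $S_1\subset G_M$. Let $S$ be the kernel of this character, and let $N$ be the fixed field of $S$. Subgroups of a finite $p$-group are subnormal, so $N/M$ is a tower of Galois extensions. The actions of $G_M$ on $V$ and on $G_M/S$ have the same kernel, so $\slo(N/M)=r$.

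By Mackey's formula, $\dim V^H$ is the number of $H$-orbits of cosets $gS_1$ for which $H\cap gS_1g^{-1}\subset gSg^{-1}$. For such $g$, the orbit of $gS_1$ has the same cardinality as the orbit of $gS$. Writing $n(g)$ for the cardinality of the latter, we obtain
\[
\frac{\dim V^H}{\dim V}\le\int_{G_M}\frac{dg}{n(g)} .
\]
If $n(g)=p^j$, then $gN\subset L_{u+2j}$ by Lemma \ref{lem:classical}(ii). By Proposition \ref{prop:fraction}, this happens on a set of measure at most $p^{j-y}$. So the integral is at most
\[
\sum_{0\le j\le y}p^{-j}p^{j-y}+\sum_{j>y}p^{-j}\le(y+3)p^{-y}.
\]

(ii) We may assume that $V$ has the single slope $r$. By functoriality, the difference of the two conductors is $\int_0^r\dim V^{G_{M_\infty}^{u+}}du$. By (i), this is at most $\dim V$ times
\[
2\tau(M_\infty)+11+2\int_0^\infty(y+3)2^{-y}\,dy\ <\ 2\tau(M_\infty)+24 .\qedhere
\]
\end{proof}

We now return to the pair $(X,U)$ of the introduction. Each $M_i$ is a local field of $p$-rank $d$.

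\begin{theorem}\label{thm:points}
Let $\GG$ be a smooth $\overline{\Q}_\ell$-sheaf on $U$. There is a dense open subset $D_i^\circ\subset D_i$ such that every closed point $x$ of $U$ that specializes into $D_i^\circ$ satisfies
\[
\slo_{K(x)}\GG\ \ge\ \slo_{M_i}\GG-\tau(K(x))-6d-28 .
\]
\end{theorem}

In particular, for a smooth proper family over $U$, this bounds from below the ramification of each cohomology group of each such fiber.

\begin{proof}
Let $Y\to U$ be the Galois cover cut out by the reduction of a lattice in $\GG$, and let $\YY$ be the normalization of $X$ in $Y$. Let $N$ be the completion of the function field of $Y$ at a point of $\YY$ above the generic point of $D_i$. Put $m=\lfloor\tau(N)\rfloor$. By Theorem \ref{thm:main}, we have $m\ge\slo_{M_i}\GG-6d-27$. By Lemma \ref{lem:easy}, it therefore suffices to choose $D_i^\circ$ so that $\tau(K')\ge m$, where $K'$ is the residue field of a point of $Y$ above $x$. We may assume $m\ge1$.

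Let $W$ be the ring of Witt vectors of the residue field of $K$. The module $\Omega_N/p^m$ is free of rank $d+1$ over $\OO_N/p^m$. So in a neighborhood of the points above the generic point of $D_i$, the scheme $\YY$ is regular and $\Omega^1_{\YY/W}/p^m$ is locally free of rank $d+1$ over $\OO_\YY/p^m$. Since $\YY\to X$ is finite, we can choose $D_i^\circ$ whose inverse image lies in this neighborhood.

The $K'$-point of $Y$ extends to an $\OO_{K'}$-point of $\YY$. Let $A$ be the completed local ring of $\YY$ at its specialization. It is regular of dimension $d+1$, with perfect residue field $k_A$. By Cohen's theorem,
\[
A=W(k_A)[[Z_0,\dots,Z_d]]/(p-h),\qquad h\in(Z_0,\dots,Z_d).
\]
The freeness of the differentials means that every $\partial h/\partial Z_j$ has image in $p^mA$.

Lift $A\to\OO_{K'}$ to a homomorphism $W(k_A)[[Z_0,\dots,Z_d]]\to Q_{K'}$ that sends each $Z_j$ to a multiple of the variable $Z$. As in Lemma \ref{lem:tau}(i), setting $Z=0$ shows that $p-h$ is sent to a unit multiple of $\EE_{K'}$. By the chain rule, the image of $\EE_{K'}'$ in $\OO_{K'}$ is divisible by $p^m$. This says that $\tau(K')\ge m$.
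\end{proof}

Epp \cite{Epp} showed that the wild ramification of a cover can be eliminated by a finite extension of $K$. The next lemma bounds this extension from below.

\begin{lemma}\label{lem:epp}
Let $f\colon Y\to U$ be a finite \'etale Galois cover, and put $\GG=f_*\overline{\Q}_\ell$. Let $K'\supset K$ be a local field with perfect residue field, and let $\YY$ be a model of $Y_{K'}$ over $\OO_{K'}$. Assume that $\YY$ is smooth at the generic point of a component of its special fiber whose valuation extends that of $D_i$. Then
\[
\slo_{M_i}\GG\le\tau(K')+6d+26 .
\]
\end{lemma}

\begin{proof}
Let $N'$ be the fraction field of the completed local ring at that point. By smoothness, $\Omega_{N'}$ is the direct sum of $\OO_{N'}\otimes\Omega_{K'}$ and a free module. So $\tau(N')=\tau(K')$. The field $N'$ contains the Galois extension $N/M_i$ defined by $Y$. Hence $\tau(N)\le\tau(K')$, and Theorem \ref{thm:main} applies.
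\end{proof}

Finally, let $d=1$, and assume that the components of $U_{\Kb}$ are hyperbolic. Then $X$, marked by its horizontal boundary, contracts onto a stable marked curve. We call $D_i$ \emph{stable} if it is not contracted.

\begin{theorem}\label{thm:curves}
Let $f\colon Y\to U$ be a finite \'etale Galois cover, and put $\GG=f_*\overline{\Q}_\ell$. For every stable component $D_i$,
\[
\slo_{M_i}\GG\ \le\ \max_j\slo_KH^j_c(U_{\Kb},\GG)+\tau(K)+33 .
\]
\end{theorem}

\begin{proof}
Let $s$ be the maximum on the right, and let $\breve K$ be the completion of the maximal unramified extension of $K$. The groups $H^j_c(Y_{\Kb},\Z_\ell)$ are torsion free. So $G_K^{s+}$ acts trivially on $\bigoplus_jH^j_c(Y_{\Kb},\Z/\ell^2)$. Let $K'/\breve K$ be the finite extension cut out by this module. By Lemma \ref{lem:easy},
\[
\tau(K')\le\tau(K)+s+1 .
\]
It remains to construct a model over $\OO_{K'}$ as in Lemma \ref{lem:epp}.

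Let $\overline Y$ be the smooth compactification of $Y_{\Kb}$, and let $S$ be its boundary. The group $G_{K'}$ acts trivially on $H^2_c$, so it fixes each component of $\overline Y$. With coefficients in $\Z/\ell^2$, there is an exact sequence
\[
0\to H^0(\overline Y)\to H^0(S)\to H^1_c(Y_{\Kb})\to H^1(\overline Y)\to0 .
\]
Since $\ell^2\ge3$, it shows that $G_{K'}$ fixes each point of $S$. It also shows that $G_{K'}$ fixes the $\ell^2$-torsion of the Jacobian of each component. By Raynaud's criterion \cite[Exp.~IX, 4.7]{SGA7}, these Jacobians have semi-stable reduction over $K'$. The components of $Y_{\Kb}$ are hyperbolic, so by \cite{DM,Knudsen} the marked curve $(\overline Y,S)$ has a stable model $\YY$ over $\OO_{K'}$.

The Galois group $G$ of the cover acts on $\YY$, by uniqueness of the stable model. The quotient $\YY/G$ is a semi-stable model of $X_{K'}$, and smooth points of $\YY$ map to smooth points \cite[Prop.~10.3.48]{Liu}. Marked sections in different $G$-orbits have disjoint images. So $\YY/G$ is a semi-stable model of the marked curve $X_{K'}$, and it dominates the stable one. That stable model is the base change of the stable model over $\OO_K$.

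As $D_i$ is stable, some component of the special fiber of $\YY$ therefore has a valuation extending that of $D_i$. This special fiber is generically smooth, so Lemma \ref{lem:epp} gives
\[
\slo_{M_i}\GG\le\tau(K')+32\le s+\tau(K)+33 .\qedhere
\]
\end{proof}

\begin{remark}
The term $\tau(K)$ cannot be omitted. Take $K=\Q_p(\zeta_{p^n})$, $U=\mathbb P^1_K-\{0,1,\infty\}$, and the cover $y^{p^n}=x$. Its cohomology is unramified. At the generic point of the special fiber, the affinoid $v(y^{p^n}-x)\ge a$ separates the roots only for $a>n+\rho$. The logarithmic and non-logarithmic breaks differ by at most $1$, so the slope there is at least $n-1$. On the other hand, $\tau(K)=n-\rho$.

Theorem \ref{thm:curves} uses the cohomology of the whole cover. We do not know whether the same inequality holds for each irreducible summand of $\GG$ separately.
\end{remark}

\end{document}
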